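\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\F{\mathbb{F}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\CC{\mathcal{C}}
\newcommand\UU{\mathcal{U}}
\newcommand\tG{\widetilde{\Gamma}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator\PL{PL}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\lcm{lcm}

\title[Unsolvable problems for $PL$ homeomorphisms]{Unsolvable problems for piecewise linear homeomorphisms of the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We exhibit a group generated by five affine maps of the real line and one piecewise linear homeomorphism with three breakpoints. It has solvable word problem and no nonabelian free subgroups, yet the membership, conjugacy, generation and isomorphism problems for its finitely generated subgroups are all unsolvable. In particular, one of these subgroups has non--recursive distortion. Thus the membership question raised by Guba and Sapir for Thompson's group $F$ has a negative answer in the larger group studied by Brin and Squier. The proof rests on an analogue of the Rips construction, which realizes the left ideals of a metabelian group ring by groups of piecewise linear homeomorphisms.
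\end{abstract}
\maketitle

\section{Introduction}

Let $\PL^+(\R)$ be the group of orientation--preserving piecewise linear ($PL$) homeomorphisms of the line with finitely many breakpoints. It contains Thompson's group $F$ and the Bieri--Strebel groups~\cite{BiSt}. Several theorems suggest that its finitely generated subgroups are tame, both algebraically and algorithmically.

\begin{thm}[Brin--Squier~\cite{BS}]\label{thm:BS}
The group $\PL^+(\R)$ has no nonabelian free subgroup.
\end{thm}

\begin{thm}[Guba--Sapir~\cite{GS97}, Golan~\cite{GolanGen}]
The conjugacy problem in $F$ is solvable, and so is the problem of deciding whether a finite subset generates $F$.
\end{thm}

\begin{thm}[Golan--Sapir~\cite{GoSa}]
Let $H<F$ be finitely generated, and suppose that $H$ contains every element of $F$ which is piecewise in $H$. Then $H$ is undistorted, and membership in $H$ is decidable.
\end{thm}

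Little of this tameness survives once one leaves the $PL$ category. Answering questions of Brin, Koberda and Lodha~\cite{KL} showed that two homeomorphisms whose squares generate $F$ can generate any of uncountably many groups. Some of these contain free groups, and some have no faithful $PL$ action on an interval. The complexity of their examples comes from arbitrary homeomorphisms inserted into small intervals. One is left to ask how complicated a group can be when all its generators are $PL$. Guba and Sapir~\cite{GS99} raised a precise form of this question for $F$, by asking about the membership problem and the distortion of its finitely generated subgroups.

We show that on the line, the classical decision problems for subgroups of $PL$ groups are unsolvable, even when the word problem is solvable.

\subsection{Main results}
Fix a transcendental number $s>1$ which is computable, such as $s=\pi$, and put $t=s^2$. We write $u_a(x)=x+a$ and $d_p(x)=px$, and we define
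\[
b(x)=\begin{cases} tx+(t-1)s & \text{if } -s\le x\le 0,\\ t^{-1}x+(t-1)s & \text{if } 0\le x\le ts,\\ x&\text{otherwise.}\end{cases}
\]
The subject of this paper is the group
\[
G=\langle u_1,\ u_t,\ d_2,\ d_3,\ d_5,\ b\rangle<\PL^+(\R).
\]

\begin{thm}\label{thm:main}
The group $G$ has solvable word problem. It contains finitely generated subgroups $H$ and $L$ such that no algorithm decides any one of the following questions.
\begin{enumerate}
\item Does a given element of $G$ belong to $H$?
\item Is a given element of $H$ conjugate in $H$ to the translation $u_{t-1}$?
\item Does a given finite subset of $L$ generate $L$?
\item Does a given finite subset of $G$ generate a group isomorphic to $H$?
\end{enumerate}
\end{thm}

In a group with solvable word problem, a recursive bound on the distortion of a subgroup solves its membership problem. Hence:

\begin{cor}
The distortion of $H$ in $G$ is not bounded by any recursive function.
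\end{cor}

Recall that $G(\R;A,P)$ denotes the Bieri--Strebel group of elements of $\PL^+(\R)$ that preserve the $\Z[P]$--module $A$, have breakpoints in $A$, and have slopes in $P$. Inspecting the generators of $G$ gives:

\begin{cor}
If $P$ contains $2,3,5$ and $\pi$, and $1\in A$, then $G(\R;A,P)$ has a finitely generated subgroup with all the properties listed in Theorem~\ref{thm:main}.
\end{cor}

Conjugating by $x\mapsto x/(1+|x|)$ moves the example to a compact interval, within the class of groups studied by Monod~\cite{Monod}.

\begin{cor}
The same is true of the group of piecewise projective homeomorphisms of a compact interval.
\end{cor}

\subsection{Subgroups and left ideals}
From now on, let $D=\Z[1/30]$, and let $P$ be the multiplicative group generated by $2,3,5$. We set
\[
\Gamma=\{u_ad_p\mid a\in D,\ p\in P\},\qquad \tG=\{u_ad_p\mid a\in D+Dt,\ p\in P\}.
\]
The group $\tG$ is generated by the five affine generators of $G$. Let $B$ be the normal closure of $b$ in $G$. It is generated by the $\tG$--conjugates of $b$. Thus $G=B\rtimes\tG$, and $B$ is the set of compactly supported elements of $G$.

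Theorem~\ref{thm:main} is deduced from the following three results.

\begin{thm}\label{thm:rips}
There is a surjective homomorphism $\kappa\colon B\to\Z[\Gamma]$ with kernel $[B,B]$ such that $\kappa(\gamma b\gamma^{-1})=\gamma$ for all $\gamma\in\Gamma$. For every left ideal $\fa\subset\Z[\Gamma]$, the set
\[H_\fa=\kappa^{-1}(\fa)\,\tG\]
is a subgroup of $G$. If $\fa$ is finitely generated then so is $H_\fa$, and generators of $H_\fa$ can be computed from generators of $\fa$.
\end{thm}

\begin{thm}\label{thm:rigid}
If $\fa\subset\fb$ are left ideals of $\Z[\Gamma]$ and $H_\fa\cong H_\fb$, then $\fa=\fb$.
\end{thm}

\begin{thm}\label{thm:ring}
There exist a non--recursive set $K\subset\N$, finitely generated left ideals $\fa,\fb\subset\Z[\Gamma]$, a computable sequence $w_n\in\Z[\Gamma]$, and left ideals $\fa_n\subset\fb$ given by a computable sequence of finite generating sets, such that
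\[
n\in K\iff w_n\in\fa\iff \fa_n=\fb .
\]
\end{thm}

\subsection{Notes and references}

\subsubsection{What is not proved}
We do not settle the membership problem for $F$ itself, or for groups of $PL$ homeomorphisms of a compact interval. On a compact interval the germs at the endpoints commute. The ring that would replace $\Z[\Gamma]$ is then commutative and Noetherian, and Theorem~\ref{thm:ring} has no analogue. The transcendence of $s$ is also essential to our argument. We make no claim that the groups above are finitely presented.

\subsubsection{Earlier work}
The list of problems in Theorem~\ref{thm:main} follows the theorems of Mihailova~\cite{Mih} and Miller~\cite{Miller} on direct products of free groups. Theorem~\ref{thm:rips} plays the part that the Rips construction~\cite{Rips} plays for hyperbolic groups. Those arguments need free subgroups, so Theorem~\ref{thm:BS} rules them out here.

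On the positive side, Kassabov and Matucci~\cite{KM} solved the simultaneous conjugacy problem in many full groups of $PL$ homeomorphisms of an interval. Golan's recent papers~\cite{GolanCore,GolanUndist} contain further results on generation and distortion in $F$. Golan and Sapir~\cite{GoSa} found a subgroup of $F$ with decidable membership problem and undecidable conjugacy problem; that statement does not assert finite generation.

\subsubsection{Sources of the methods}
Summing the jumps of the derivative over orbits is a classical device, found in the work of Bieri--Strebel~\cite{BiSt} and Ghys--Sergiescu~\cite{GhSe}. Bieri and Strebel also analyze isomorphisms by showing that a conjugating homeomorphism must be $PL$, as we do in Section~\ref{sec:rigid}. Counter machines are due to Minsky~\cite{Minsky}, and their encoding by multiplication by rational numbers goes back to Conway~\cite{Conway}. They were used to prove unsolvability results for solvable groups by Kharlampovich~\cite{Kh} and by Umirbaev~\cite{Um}. Umirbaev's passage from one--sided ideals in a group ring to subgroup membership is the closest precedent for Theorem~\ref{thm:ring} and for the use we make of it.

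\section{From left ideals to subgroups}\label{sec:rips}

In this section we prove Theorem~\ref{thm:rips}. Maps are composed from right to left, and $[f,g]=fgf^{-1}g^{-1}$. We write $\supp f$ for the set of points moved by $f$, and we put
\[\tau=u_{t-1},\qquad T=\{u_{(t-1)a}\mid a\in D\}.\]
Note that $\tG=T\rtimes\Gamma$.

\subsection{Counting breakpoints}\label{subsec:count}
Let $A=\Q[s,s^{-1}]\subset\R$. Since $s$ is transcendental, the quotient $V=A/(t-1)A$ is a rational vector space with basis $1,\bar s$. Here $\bar x$ denotes the image of $x\in A$.

Let $\Lambda$ be the group of all $f\in\PL^+(\R)$ such that:
\begin{enumerate}
\item $f(A)=A$, and the breakpoints of $f$ lie in $A$;
\item all slopes of $f$ lie in a single coset $\lambda\langle t\rangle$, with $\lambda\in\Q_{>0}$.
\end{enumerate}
Then $G<\Lambda$. We write $\Lambda_c$ for the subgroup of compactly supported elements of $\Lambda$.

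Each affine piece of $f\in\Lambda$ has the form $x\mapsto\lambda t^kx+a$ with $a\in A$, and it induces the map $v\mapsto\lambda v+\bar a$ on $V$. Adjacent pieces agree at a point of $A$, so they induce the same map. We therefore obtain an action $\rho$ of $\Lambda$ on $V$ with $\rho(f)\bar x=\overline{f(x)}$ for all $x\in A$. Both $\Lambda_c$ and $T$ act trivially.

Let $\Z[V]$ be the free abelian group with basis $\{[v]\mid v\in V\}$. For $f\in\Lambda$, define
\[
j_f(x)=\log_t\frac{f'(x+)}{f'(x-)}\in\Z,\qquad c(f)=\sum_{x\in A}j_f(x)\,\big[\,\overline{f(x)}\,\big]\in\Z[V].
\]
The chain rule gives $j_{fg}(x)=j_f(g(x))+j_g(x)$, and hence $c(fg)=c(f)+\rho(f)c(g)$. It follows that $c$ is a homomorphism on $\Lambda_c$, and that
\begin{equation}\label{eq:equiv}
c(fgf^{-1})=\rho(f)c(g)\qquad\text{for } f\in\Lambda,\ g\in\Lambda_c.
\end{equation}
From the definition of $b$ we find
\[
\beta:=c(b)=[-\bar s]-2[0]+[\bar s].
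\]

We have $\rho(u_ad_p)\bar s=a+p\bar s$ for $a\in D$ and $p\in P$. Thus $\Gamma$ acts freely on the orbit of $\bar s$, and this orbit contains neither $0$ nor $-\bar s$. For $r\in\Z[\Gamma]$, the coefficient of $[\rho(\gamma)\bar s]$ in $r\beta$ is therefore the coefficient of $\gamma$ in $r$. In particular, the map $r\mapsto r\beta$ is injective.

By \eqref{eq:equiv}, we have $c(B)=\Z[\Gamma]\beta$. We define $\kappa\colon B\to\Z[\Gamma]$ by
\[c(g)=\kappa(g)\beta.\]
This is a surjective homomorphism, and
\begin{equation}\label{eq:kappa}
\kappa(b)=1,\qquad \kappa(\gamma g\gamma^{-1})=\gamma\,\kappa(g)\ \ (\gamma\in\Gamma),\qquad \kappa(ugu^{-1})=\kappa(g)\ \ (u\in T).
\end{equation}

\subsection{The abelianization of $B$}
Translations in $T$ can be imitated locally by elements of $B$.

\begin{lem}\label{lem:local}
Let $\gamma\in\Gamma$ and $a\in D$. Put $b_1=\gamma b\gamma^{-1}$ and $I_1=\gamma((-s,0))$, and let
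\[k_a=u_{-a}b_1u_ab_1^{-1}\in B.\]
Then $k_a(y)=y+(t-1)a$ whenever $b_1^{-1}(y)$ and $b_1^{-1}(y)+a$ both lie in $I_1$.
\end{lem}
\begin{proof}
The map $b_1$ is affine with slope $t$ on $I_1$, so $b_1(b_1^{-1}(y)+a)=y+ta$.
\end{proof}

\begin{prop}\label{prop:ab}
The kernel of $\kappa$ is $[B,B]$.
\end{prop}
\begin{proof}
The abelianization $B^{ab}$ is a $\Z[\tG]$--module generated by the class of $b$. We claim that $T$ acts trivially on it.

Let $a\in D$, and let $g\in B$ be supported in a compact interval $J$. Choose $\gamma\in\Gamma$, with slope $p$ so large that $|a|/p<s/3$, such that
\[\gamma^{-1}(J)\subset b\big((-2s/3,-s/3)\big).\]
This is possible because $D$ is dense in $\R$. By Lemma~\ref{lem:local}, the element $k_a\in B$ agrees with $u=u_{(t-1)a}$ on $J$. Hence $ugu^{-1}=k_agk_a^{-1}$, which proves the claim.

Thus $B^{ab}$ is a cyclic $\Z[\Gamma]$--module. The module map $B^{ab}\to\Z[\Gamma]$ induced by $\kappa$ sends its generator to $1$, and so it is an isomorphism.
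\end{proof}

\subsection{Finite generation}
The group $[B,B]$ is not finitely generated. The next statement says that it becomes so once the affine maps are added.

\begin{prop}\label{prop:fg}
The group $[B,B]$ is generated by the $\tG$--conjugates of the single element $z=[b,\tau]$.
\end{prop}
\begin{proof}
Let $N$ be the group generated by these conjugates. By \eqref{eq:kappa} we have $\kappa(z)=0$, so that $N<[B,B]$ by Proposition~\ref{prop:ab}. For $n\ge1$, the element
\[
z_n=b\cdot\tau^nb^{-1}\tau^{-n}=z\cdot(\tau z\tau^{-1})\cdots(\tau^{n-1}z\tau^{1-n})
\]
lies in $N$. Given $g\in B$, choose $n$ so large that the support of $\tau^nb\tau^{-n}$ is disjoint from those of $b$ and $g$. Then
\begin{equation}\label{eq:zn}
bgb^{-1}=z_ngz_n^{-1},\qquad b^{-1}gb=z_n^{-1}gz_n .
\end{equation}
Taking $g\in N$, we see that $b$ normalizes $N$. So does $\tG$, and hence $N$ is normal in $G$.

For arbitrary $g\in B$, equation \eqref{eq:zn} now gives $[b,g]=[z_n,g]\in N$. Thus $b$ is central in $B/N$, and so are its $\tG$--conjugates. These generate $B$, so $B/N$ is abelian.
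\end{proof}

For $r=\sum n_i\gamma_i\in\Z[\Gamma]$, we write
\[b^r=\prod_i\gamma_ib^{n_i}\gamma_i^{-1},\]
with the factors taken in the order in which the terms of $r$ are listed. Then $\kappa(b^r)=r$.

\begin{proof}[Proof of Theorem~\ref{thm:rips}]
The first assertion is \eqref{eq:kappa} together with Proposition~\ref{prop:ab}. If $\fa$ is a left ideal, then $\tG$ normalizes $\kappa^{-1}(\fa)$ by \eqref{eq:kappa}, so $H_\fa$ is a subgroup.

Suppose that $r_1,\dots,r_k$ generate $\fa$. The subgroup of $H_\fa$ generated by
\[
u_1,\ u_t,\ d_2,\ d_3,\ d_5,\ z,\ b^{r_1},\dots,b^{r_k}
\]
contains $\tG$. By Proposition~\ref{prop:fg} it contains $\ker\kappa$. Its intersection with $B$ maps onto $\fa$ under $\kappa$. It is therefore all of $H_\fa$.
\end{proof}

Since $H_\fa\cap B=\kappa^{-1}(\fa)$, we also have
\begin{equation}\label{eq:member}
b^r\in H_\fa\iff r\in\fa .
\end{equation}

\section{Counter machines in a group ring}\label{sec:ring}

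In this section we prove Theorem~\ref{thm:ring}. All our left ideals will contain $7$ and $u_1-1$. They thus correspond to submodules of the permutation module
\[
M=\F_7[\Gamma/\langle u_1\rangle],
\]
and a finitely generated submodule corresponds to a finitely generated left ideal. Let $e\in M$ be the image of $1$. Let $\UU$ be the group algebra over $\F_7$ of the translation group $\{u_a\mid a\in D\}$. As a $\UU$--module,
\begin{equation}\label{eq:decomp}
M=\bigoplus_{p\in P}\UU d_pe,\qquad\text{where}\quad \UU d_pe\cong\F_7[D/p\Z].
\end{equation}

\subsection{Averaging operators}
Let $n\in P$ and $v\in M$. By \eqref{eq:decomp}, the orbit of $v$ under $\langle u_{1/n}\rangle$ is finite, and its size divides a power of $30$. This size is invertible in $\F_7$, and we let $Q_nv$ be the average of the orbit.

The operators $Q_n$ are linear. They preserve every submodule of $M$, and they commute with every $\UU$--linear endomorphism of $M$. They satisfy
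\[
Q_nQ_k=Q_{\lcm(n,k)},\qquad d_pQ_n=Q_{n/p}\,d_p ,
\]
where $\lcm$ takes the larger exponent of each of the primes $2,3,5$. For $m\in P$, we define the idempotent
\[
\Pi_m=Q_m(1-Q_{2m})(1-Q_{3m})(1-Q_{5m}).
\]
If $m/n\notin\Z$, then $\lcm(m,n)$ is an integer multiple of $2m$, $3m$ or $5m$. Consequently,
\begin{equation}\label{eq:Pi}
\Pi_mQ_n=\begin{cases}\Pi_m&\text{if } m/n\in\Z,\\0&\text{otherwise,}\end{cases}
\qquad\text{and}\qquad d_m\Pi_m=\Pi_1d_m .
\end{equation}

Let $\CC=P\cap\N$. Call a subset $S\subset\CC$ \emph{definable} if it is a finite Boolean combination of sets $n\CC$ with $n\in\CC$. The indicator functions $\one_{n\CC}$ are linearly independent, and $n\CC\cap k\CC=\lcm(n,k)\CC$. So a definable set has a unique finite expansion $\one_S=\sum a_n\one_{n\CC}$ with $a_n\in\Z$, and we put
\[\Theta_S=\sum a_nQ_n.\]
The assignment $S\mapsto\Theta_S$ is additive on disjoint unions. Singletons are definable, and $\Theta_{\{m\}}=\Pi_m$. Extending $\one_S$ by zero to $P$, we obtain from \eqref{eq:Pi} that
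\begin{equation}\label{eq:Theta}
\Pi_1d_m\Theta_S=d_m\Pi_m\Theta_S=\one_S(m)\,\Pi_1d_m\qquad\text{for all } m\in P.
\end{equation}

Finally, we set
\[y_m=\Pi_1d_me=d_m\Pi_me .\]
The vector $y_1=\Pi_1e$ lies in the group algebra of $\frac1{30}\Z/\Z\cong\Z/2\times\Z/3\times\Z/5$. Its coefficient at $e$ is $\frac12\cdot\frac23\cdot\frac45$, which is nonzero in $\F_7$. Thus $y_1\neq0$.

\subsection{Reachability}
Fix definable sets $S_1,\dots,S_k$, and numbers $p_1,\dots,p_k\in P$ with $p_iS_i\subset\CC$. We make $\CC$ into an undirected graph by joining $m$ to $p_im$ whenever $m\in S_i$. For a definable set $Z$, let $M(Z)$ be the submodule of $M$ generated by
\[
r_0=\Theta_Ze,\qquad r_i=\Theta_{S_i}(e-d_{p_i}e)\quad(1\le i\le k).
\]

\begin{lem}\label{lem:reach}
Let $m\in\CC$. Then $y_m\in M(Z)$ if and only if the component of $m$ in the graph $\CC$ meets $Z$.
\end{lem}
\begin{proof}
By \eqref{eq:Theta}, for all $n\in P$ and $1\le i\le k$ we have
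\begin{equation}\label{eq:step}
\Pi_1d_nr_0=\one_Z(n)\,y_n,\qquad \Pi_1d_nr_i=\one_{S_i}(n)\,(y_n-y_{p_in}).
\end{equation}
The left--hand sides lie in $M(Z)$. Hence $y_m\in M(Z)$ if some path joins $m$ to $Z$.

Conversely, suppose that the component $C$ of $m$ is disjoint from $Z$. The vector $y_1$ is fixed by $u_1$, and hence by $u_p$ for all $p\in C$. By \eqref{eq:decomp}, there is therefore a $\UU$--linear map $\phi\colon M\to M$ with
\[\phi(d_pe)=\one_C(p)\,y_1\qquad\text{for all }p\in P.\]
Since $\Pi_1y_1=y_1$, we have $\phi=\Pi_1\phi=\phi\Pi_1$. In particular $\phi(y_p)=\one_C(p)y_1$.

Applying $\phi$ to \eqref{eq:step}, we find that $\phi(d_nr_i)=0$ for all $n\in P$ and all $0\le i\le k$. The vectors $d_nr_i$ generate $M(Z)$ as a $\UU$--module, so $\phi$ vanishes on $M(Z)$. But $\phi(y_m)=y_1\ne0$.
\end{proof}

\subsection{The machine}
A \emph{two--counter machine} has finitely many states, one of which is the halting state, and two counters taking values in the nonnegative integers. Every other state carries exactly one instruction, of one of two kinds:
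\begin{itemize}
\item increment a specified counter and pass to a specified state;
\item if a specified counter is zero, pass to one specified state, and otherwise decrement it and pass to another.
\end{itemize}
A \emph{configuration} consists of a state and the values of the two counters.

We need the following mild refinement of Minsky's theorem.

\begin{lem}\label{lem:minsky}
There exist a two--counter machine, a state $q_0$, and a computable sequence of configurations $m_n$ in state $q_0$ such that:
\begin{enumerate}
\item the set $K$ of those $n$ for which the run from $m_n$ halts is not recursive;
\item if $n\notin K$, then the run from $m_n$ does not meet the run from any other configuration in state $q_0$.
\end{enumerate}
\end{lem}
\begin{proof}
Start with a register machine $\mathcal M$ whose halting set is not recursive. Call its registers $R_3,\dots,R_l$, with the input in $R_3$. Add two registers $R_1,R_2$, and precede $\mathcal M$ by the following routine. It halts unless $R_2,\dots,R_l$ are all zero. It then empties $R_1$, adding its content to both $R_2$ and $R_3$. The register $R_2$ is never touched again.

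Now apply Minsky's simulation by two counters~\cite[Chapter 14]{Minsky}. The registers are stored in the first counter as the exponents of distinct primes $\ell_1,\dots,\ell_l$. Each step is carried out by a terminating subroutine, which multiplies by some $\ell_i$, or divides by $\ell_i$ if possible, and which leaves the second counter at zero. The subroutines work for any positive value of the first counter, and they do not alter its part prime to $\ell_1\cdots\ell_l$.

Finally, add a new initial state $q_0$, which is never re--entered. From $q_0$, the machine halts unless the second counter is zero and the first is positive, and otherwise it begins the simulation. Let $m_n$ be the configuration in state $q_0$ with counters $(\ell_1^n,0)$. Then (1) holds.

An infinite run starting in state $q_0$ must start with counters $(\ell_1^nn',0)$, where $n'$ is prime to $\ell_1\cdots\ell_l$. Infinitely often, it passes through a state which begins the simulation of a step of $\mathcal M$. At each such moment the first counter determines both $n$, as the exponent of $\ell_2$, and $n'$. So two infinite runs from state $q_0$ which meet have the same initial configuration. A run which meets an infinite run is itself infinite, and (2) follows.
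\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
Label the states of the machine of Lemma~\ref{lem:minsky} by nonnegative integers. Identify the configuration having counters $(c_1,c_2)$ and state $q$ with $2^{c_1}3^{c_2}5^q\in\CC$. Being in a given state and having a given counter equal to zero are definable conditions. Each instruction is therefore described by one or two pairs $(S_i,p_i)$, and the edges of the resulting graph $\CC$ are exactly the steps of the machine. The machine is deterministic, so two configurations lie in the same component if and only if their runs meet.

Let $Z_0$ be the set of halting configurations. Let $Z_1$ be the union of $Z_0$ and the set of all configurations in state $q_0$. Define $\fa$, $\fb$ and $\fa_n$ to be the preimages in $\Z[\Gamma]$ of
\[
M(Z_0),\qquad M(Z_1),\qquad M(Z_1\setminus\{m_n\}),
\]
respectively, and let $w_n$ be a lift of $y_{m_n}$. The vectors involved are explicit finite averages. So $w_n$ and a finite generating set of $\fa_n$ can be computed from $n$.

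By Lemma~\ref{lem:reach}, we have $w_n\in\fa$ if and only if $n\in K$. The same lemma gives $w_n\in\fb$. Since
\[\Theta_{Z_1}e=\Theta_{Z_1\setminus\{m_n\}}e+d_{m_n}^{-1}y_{m_n},\]
it follows that $\fb=\fa_n+\Z[\Gamma]w_n$. Thus $\fa_n=\fb$ if and only if the component of $m_n$ meets $Z_1\setminus\{m_n\}$. This is the case when $n\in K$. By part (2) of Lemma~\ref{lem:minsky}, it is not the case when $n\notin K$.
\end{proof}

\section{Isomorphisms}\label{sec:rigid}

In this section we prove Theorem~\ref{thm:rigid}. A group of homeomorphisms of $\R$ is \emph{locally dense} if the following holds for every open set $U$ and every $x\in U$: the orbit of $x$ under the elements supported in $U$ is dense in a neighborhood of $x$. We use a special case of Rubin's reconstruction theorem.

\begin{thm}[Rubin~\cite{Rubin}]\label{thm:rubin}
Every isomorphism between two locally dense groups of homeomorphisms of $\R$ is conjugation by a homeomorphism of $\R$.
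\end{thm}

\begin{lem}\label{lem:dense}
The group $[B,B]$ is locally dense. Hence so is every $H_\fa$.
\end{lem}
\begin{proof}
Let $x\in U$. Choose a $\Gamma$--conjugate $h$ of $b$ with $x\in\supp h\subset U$, and an open interval $W\subset U$ containing $x$ such that $h(W)\cap W=\emptyset$. In the notation of Lemma~\ref{lem:local}, choose $\gamma$ so that $x\in b_1(I_1)$ and the closure of $\supp b_1$ lies in $W$.

For all sufficiently small $a\in D$, the element $k_a$ is supported in $W$ and sends $x$ to $x+(t-1)a$. The commutator $[k_a,h]$ is supported in $U$, and it agrees with $k_a$ on $W$. Since $D$ is dense, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Theorem~\ref{thm:rubin} and Lemma~\ref{lem:dense}, there is a homeomorphism $f$ of $\R$ with $fH_\fa f^{-1}=H_\fb$. Conjugation preserves compactness of supports, so $f$ conjugates $\kappa^{-1}(\fa)$ onto $\kappa^{-1}(\fb)$. It thus induces an automorphism $\alpha$ of $\tG$, and $f\gamma f^{-1}$ agrees with $\alpha(\gamma)$ outside a compact set for each $\gamma\in\tG$.

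\smallskip
{\bf Step 1}: \emph{The map $f$ is affine outside a compact set.}
Let $E=D+Dt$. Since $[d_2,u_a]=u_a$, the translations form the commutator subgroup of $\tG$. So $\alpha(u_a)=u_{a'}$ for an additive automorphism $a\mapsto a'$ of $E$. We have $f(x+a)=f(x)+a'$ for large $x$, so this automorphism is monotone. Hence $a'=\lambda a$ for some real $\lambda$.

Both $\lambda$ and $\lambda t$ lie in $E$, and $t$ is transcendental, so $\lambda\in D$. The same applies to $\lambda^{-1}$. Therefore $\lambda\in\pm P$.

The element $\alpha(d_2)$ conjugates each translation in $\tG$ to its square. It thus has the form $x\mapsto2x-a_0$, with $a_0\in E$. Put
\[\psi(x)=\lambda x+a_0,\qquad f_0=\psi^{-1}f.\]
Outside a compact set, $f_0$ commutes with $u_1$, $u_t$ and $d_2$. Near each end of the line, the continuous function $f_0(x)-x$ then has the incommensurable periods $1$ and $t$, so it is constant. Commutation with $d_2$ forces this constant to be zero. Thus $f_0$ has compact support.

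\smallskip
{\bf Step 2}: \emph{We have $f_0\in\Lambda_c$.}
The map $\psi$ normalizes $\Lambda$, so $f_0H_\fa f_0^{-1}=\psi^{-1}H_\fb\psi<\Lambda$. Hence for every integer $n$,
\[
f_0\cdot(u_nf_0^{-1}u_{-n})=(f_0u_nf_0^{-1})\,u_{-n}\in\Lambda_c .
\]
For large $n$, this element agrees with $f_0$ on a neighborhood of a compact interval containing $\supp f_0$. So $f_0$ is $PL$, it preserves $A$, its breakpoints lie in $A$, and its slopes are powers of $t$.

\smallskip
{\bf Step 3}: \emph{Comparison of the ideals.}
By \eqref{eq:equiv}, conjugation by $f_0$ does not change the value of $c$ on $\Lambda_c$. Recall that $c(\kappa^{-1}(\fa))=\fa\beta$, and that this subgroup of $\Z[V]$ is invariant under $\tG$.

If $\lambda>0$ then $\psi\in\tG$, and \eqref{eq:equiv} gives $\fb\beta=\fa\beta$.

If $\lambda<0$ then $\psi\in\iota\tG$, where $\iota(x)=-x$. For $g\in\Lambda_c$ we have $j_{\iota g\iota}(-x)=-j_g(x)$. Hence $c(\iota g\iota)=-\iota_*c(g)$, where $\iota_*[v]=[-v]$. It follows that
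\[\fa\beta\subset\fb\beta=\iota_*(\fa\beta).\]
Since $\iota_*$ is an involution, this inclusion is an equality.

In both cases $\fa\beta=\fb\beta$. The map $r\mapsto r\beta$ is injective, so $\fa=\fb$.
\end{proof}

\section{The decision problems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An element of $G$ is described by finitely many breakpoints, slopes and constant terms, all in $\Q[s,s^{-1}]$. Because $s$ is transcendental, an element of this ring vanishes only if it is zero as a Laurent polynomial. Because $s$ is computable, the sign of a nonzero element can be computed. So one can compose such descriptions effectively and test whether the result is the identity. This solves the word problem.

As a consequence, if an element of $G$ is known to lie in a given finitely generated subgroup, then exhaustive search expresses it as a word in the generators of that subgroup. We use this in parts (2) and (3).

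Take $K$, $\fa$, $\fb$, $\fa_n$ and $w_n$ from Theorem~\ref{thm:ring}, and put
\[H=H_\fa,\qquad L=H_\fb,\qquad g_n=b^{w_n}.\]
The groups $H$ and $L$ are finitely generated by Theorem~\ref{thm:rips}. We reduce membership in $K$ to each of the four problems.

\smallskip
(1) By \eqref{eq:member}, we have $g_n\in H$ if and only if $n\in K$.

\smallskip
(2) By \eqref{eq:kappa}, the commutator $[g_n,\tau]$ lies in $\ker\kappa$. Hence $g_n\tau g_n^{-1}=[g_n,\tau]\tau$ lies in $H$ for every $n$. If $n\in K$, it is conjugate to $\tau$ in $H$.

Conversely, suppose that $h\tau h^{-1}=g_n\tau g_n^{-1}$ with $h\in H$. Then $h^{-1}g_n$ commutes with $\tau$. Its set of breakpoints is finite and invariant under $\tau$, and is therefore empty. An affine element of $G$ lies in $\tG<H$. So $g_n\in H$, and $n\in K$.

\smallskip
(3) By Theorem~\ref{thm:rips}, a finite generating set of $H_{\fa_n}<L$ can be computed from $n$. By \eqref{eq:member}, it generates $L$ if and only if $\fa_n=\fb$, which holds if and only if $n\in K$.

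\smallskip
(4) We have $\langle H,g_n\rangle=H_{\fa+\Z[\Gamma]w_n}$. By Theorem~\ref{thm:rigid}, this group is isomorphic to $H$ if and only if $w_n\in\fa$, which again holds if and only if $n\in K$.
\end{proof}

\end{document}
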